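\documentclass{article}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newcommand{\Reach}{\textsf{Reach}}
\newcommand{\Solve}{\textsf{Solve}}
\newcommand{\Split}{\textsf{Split}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Reachability in High Treewidth Graphs without a Tree Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reachability in an $n$ vertex directed graph can be decided in polynomial time and $O(w\log n)$ space if a tree decomposition of width $w$ is supplied with the graph. Known algorithms for finding such a decomposition need far more time or space than this.

We show that the decomposition need not be supplied. Given only the graph, reachability can be decided deterministically in polynomial time and $w\log^{O(1)} n$ space, where $w$ is the treewidth. The main step is an algorithm that finds a tree decomposition of width $O(w\log^4 n)$ within the same bounds. In particular, reachability has a polynomial time, strongly sublinear space algorithm on all graphs of treewidth at most $n^{1-\epsilon}$.
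\end{abstract}

\section{Introduction}
The problem $\Reach$ asks whether a directed graph has a path from a given vertex $u$ to a given vertex $v$. It is complete for nondeterministic logspace, while its undirected version is in deterministic logspace \cite{Reingold}. Graph search solves $\Reach$ quickly but needs linear space. Savitch's algorithm \cite{Savitch} needs only $O(\log^2 n)$ space but does not run in polynomial time. Wigderson \cite{Wigderson} asked whether polynomial time and $O(n^{1-\epsilon})$ space can be achieved together, for some $\epsilon>0$.

For general graphs, the best polynomial time algorithm is still that of Barnes et al.\ \cite{BBRS}, which uses $n/2^{\Theta(\sqrt{\log n})}$ space (see \cite{Chmel} for a recent account). More is known for graphs with small separators. Imai et al.\ \cite{Imai} obtained $O(n^{1/2+\epsilon})$ space for planar graphs, and Asano et al.\ \cite{Asano} improved this to $\tilde O(\sqrt n)$. Chakraborty et al.\ \cite{CPTVY} gave sublinear bounds for graphs of higher genus, given an embedding, and for minor-free graphs, given a suitable decomposition. Bhore and Jain \cite{BhoreJain} treated several classes of geometric graphs.

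Treewidth gives a common framework for such results. Jain and Tewari \cite{JT} proved that $\Reach$ can be solved in polynomial time and $O(w\log n)$ space when a tree decomposition of width $w$ is part of the input. That decomposition can be much larger than the work space, and it has not been known how to produce it under comparable bounds. The logspace algorithm of Elberfeld, Jakoby and Tantau \cite{EJT} applies to constant treewidth, and the exponent of its running time grows with $w$. Kammer, Meintrup and Sajenko \cite{KMS} use $O(n)$ bits and time exponential in $w$. The closest result is due to Izumi and Otachi \cite{IO}. For $w\le\sqrt n$ they compute, in polynomial time, a decomposition of width $O(w\sqrt n\log n)$, and their space is sublinear for $w=O(n^{1/2-\epsilon})$. This route therefore needs more than $\sqrt n$ space even for graphs of polylogarithmic treewidth.

\subsection*{Our Result}
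We remove the tree decomposition from the input and keep the linear dependence on the treewidth. The treewidth of a directed graph is that of its underlying undirected graph.

\begin{theorem}\label{thm:main}
There are a constant $c$ and a deterministic polynomial time algorithm with the following property. Given a directed graph $G$ on $n$ vertices and two vertices $u$ and $v$, it decides whether there is a path from $u$ to $v$ using $O(w\log^c n)$ space, where $w\ge1$ is the treewidth of $G$. Neither $w$ nor a tree decomposition is part of the input, and the polynomial does not depend on $w$.
\end{theorem}

Theorem~\ref{thm:main} follows from the theorem of Jain and Tewari together with the next result.

\begin{theorem}\label{thm:decomp}
Given an undirected graph on $n$ vertices of treewidth $w\ge1$, a tree decomposition of width $O(w\log^4 n)$ and depth $O(\log n)$ can be output deterministically in polynomial time and $w\log^{O(1)}n$ space.
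\end{theorem}

Thus Wigderson's question has a positive answer for all graphs of treewidth at most $n^{1-\epsilon}$, with no auxiliary input. For polylogarithmic treewidth we obtain polynomial time and polylogarithmic space. By the separator theorems of \cite{GHT} and \cite{AST}, we obtain $\tilde O(\sqrt{gn})$ space for graphs of genus $g\ge1$ and $\tilde O(h^{3/2}\sqrt n)$ space for $K_h$ minor-free graphs, without an embedding or a decomposition.

We do not reach the bound $O(w\log n)$ itself. Our constant $c$ is large and we have not optimized it, so the bound of \cite{JT} is smaller when an optimal decomposition is at hand. Closing this gap seems to need a different method. To list a bag in $O(w\log n)$ bits one needs width $O(w)$, and approximating treewidth within a constant factor is NP-hard under the Small Set Expansion conjecture \cite{WAPL}.

The proof is a mutual recursion between flows and separators. Suppose we have stored a separator that cuts the graph into pieces that are smaller by a factor of $\log n$. If the separator consists of a few well-linked sets, we can compute approximate vertex capacitated flows with polylogarithmically many recursive calls on the pieces. Flows in turn let us find a smaller and better linked separator. The recursion has depth $O(\log n/\log\log n)$, so the total time is polynomial. To start the process we take the whole vertex set as the separator and shrink it in stages. At each stage we merge the separator, which is too large to store, into a few groups, in a way that at most doubles the size of the bags.

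Several ingredients come from the study of fast flow algorithms. Correcting a nearly feasible flow through an auxiliary structure is an idea of Sherman \cite{Sherman}, and building that structure recursively from flows is an idea of Peng \cite{Peng}. Our construction of well-linked separators follows R\"acke, Shah and T\"aubig \cite{RST} in outline. It uses the cut-matching game \cite{KRV} with the entropy analysis of \cite{KKOV}. Refining a decomposition of a contracted graph is familiar from \cite{Bodlaender}, and our treatment of high degree vertices of a spanning forest is related to \cite{DP}.

Section~\ref{sec:prelim} fixes notation and gives small space versions of some standard tools. Section~\ref{sec:sep} presents the separator algorithm. Section~\ref{sec:reach} derives Theorems~\ref{thm:decomp} and~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Space is the number of bits on the work tapes. The input is read-only and the output is write-only. A \emph{tree decomposition} of a graph assigns a \emph{bag} of vertices to every node of a tree, so that each edge lies in some bag and the bags containing any one vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} is the least possible width.

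Until Section~\ref{sec:reach}, $G$ is an undirected graph on $n$ vertices with treewidth less than $k$, where $k\le 2n$ is known. We assume that $n$ exceeds a suitable constant, and we set
\[
L=\lceil\log_2 n\rceil,\qquad \epsilon=L^{-2},\qquad q=L^2,\qquad N=kL^6,\qquad D=2^{L^2}.
\]
All constants hidden in $O(\cdot)$ are absolute. A computation is \emph{efficient} if it takes $n^{O(1)}$ time and $kL^{O(1)}$ space. An object is \emph{stored} if it is written on the work tape. Larger sets are accessed through membership tests. By Reingold's theorem \cite{Reingold}, we can decide whether two vertices lie in the same component of a graph using $O(L)$ space and polynomially many adjacency tests.

For a weighted graph $M$, let $\|M\|$ be its total weight, $d_M(v)$ the weighted degree of $v$, and $d_M(A)=\sum_{v\in A}d_M(v)$. Let $\partial_M(A)$ be the weight of the edges with exactly one end in $A$. The weights of a stored graph are always nonnegative rationals with a common denominator, written with $L^{O(1)}$ bits.

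A \emph{separation} of a graph $H$ is a partition $(A,C,B)$ of $V(H)$, possibly with empty parts, such that no edge joins $A$ and $B$. A set $Z\subseteq V(H)$ is \emph{$(\alpha,\rho)$-linked} if every separation satisfies
\[
\min\{|Z\cap A|,\ |Z\setminus A|\}\le\alpha|C|+\rho .
\]
Subsets of an $(\alpha,\rho)$-linked set are $(\alpha,\rho)$-linked, and every set $Z$ is $(\alpha,|Z|)$-linked.

\begin{lemma}\label{lem:size}
If $H$ has treewidth less than $2k$, $\alpha\ge1$, and $Z$ is $(\alpha,\rho)$-linked in $H$, then $|Z|\le 8\alpha k+4\rho$.
\end{lemma}
\begin{proof}
We may assume $|Z|>4k$. Every tree decomposition has a bag $C$ such that each component of $H-C$ contains at most $|Z|/2$ vertices of $Z$ (see \cite{JT}). So we can choose such a set $C$ with $|C|\le2k$. Add components of $H-C$ to a set $A$ until $|Z\cap A|\ge|Z|/4$. Then $|Z\cap A|\le3|Z|/4$, and hence $|Z|/4\le2\alpha k+\rho$.
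\end{proof}

The next lemma is the sparsification theorem of Batson, Spielman and Srivastava \cite{BSS}. We have to check that it can be applied without storing a dense matrix.

\begin{lemma}\label{lem:sparse}
Given a stored weighted graph $M$ on $p\le kL^{O(1)}$ vertices, we can efficiently compute a reweighted subgraph $M'$ with $O(pL^4)$ edges such that $\partial_M(A)\le\partial_{M'}(A)\le(1+\epsilon)\partial_M(A)$ for all $A$.
\end{lemma}
\begin{proof}
From the Laplacian of $M$, delete the row and column of one vertex in each component. This gives a positive definite matrix $\Lap=\sum_e\Lap_e$ of order $d\le p$, with one rank one term for each edge. Put $\eta=\epsilon/8$, $u_j=d/\eta+j(1+5\eta)$ and $l_j=-d/\eta+j$. Starting from $\mathcal A=0$, we add one term $t\Lap_e$ to $\mathcal A$ in each step. The invariant after $j$ steps is that both matrices $\mathcal B\in\{u_j\Lap-\mathcal A,\ \mathcal A-l_j\Lap\}$ are positive definite and satisfy $\mathrm{tr}(\Lap\mathcal B^{-1})\le\eta$.

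Lemmas 3.3--3.5 of \cite{BSS}, including the two sums bounded in the proof of Lemma 3.5, give the following. There are reals $U_e>0$ and $V_e$ with
\[
\sum_eU_e\le\frac1{1+5\eta}+\eta\le1-3\eta,\qquad\sum_eV_e\ge1-\eta,
\]
such that adding $t\Lap_e$ preserves the invariant whenever $U_e\le1/t\le V_e$. Some edge therefore has $V_e\ge(1+\eta)U_e$. For this edge the admissible values of $t$ include an interval $[t_0,(1+\eta)t_0]$ with $t_0\ge1/2$. Also $t_0\le2^{L^{O(1)}}$, because $t_0\Lap_e\prec u_{j+1}\Lap$. So some admissible $t$ has the form $i2^r$ with integers $i=O(1/\eta)$ and $|r|\le L^{O(1)}$. We find $e$ and $t$ by trying all candidates. After $j=\lceil d/\eta^2\rceil$ steps we have $u_j/l_j\le(1+6\eta)/(1-\eta)\le1+\epsilon$, and $\mathcal A/l_j$ defines $M'$.

It remains to test the invariant. By Sylvester's criterion and Cramer's rule, the test is a logspace computation on polynomially many determinants of integer matrices of order at most $d$. Their entries have $L^{O(1)}$ bits and can be recomputed when needed. Modulo a prime larger than $d$ with $O(L)$ bits, such a determinant can be found while storing $O(d)$ residues. To do so, compute the traces of the first $d$ powers by matrix-vector products and apply Newton's identities. Converting residues to binary is in logspace \cite{HAB}.
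\end{proof}

\begin{lemma}\label{lem:ellipsoid}
Suppose that an oracle, given $\mu\in\{0,\ldots,D\}^q$, returns an affine function $\phi$ on $\mathbb R^q$ with $\phi(\mu)\ge g$. Suppose that $\phi$ has coefficients of $L^{O(1)}$ bits and a gradient of $\ell_1$ norm at most $S$, where $S\ge1$. Then in $L^{O(1)}$ queries and time we can find a convex combination of the answers that is at least $g-2S$ on all of $[0,D]^q$.
\end{lemma}
\begin{proof}
Run the central cut ellipsoid method \cite[Section 3.2]{GLS}, starting with a ball that contains the box $[0,D]^q$. If the centre $x$ lies outside the box, cut with a violated facet. Otherwise query the integer point nearest to $x$. The answer satisfies $\phi(x)\ge g-S/2$. If $\phi$ is constant we are done. If not, its gradient gives a cut through $x$ that keeps every point with $\phi\le g-S$.

After $L^{O(1)}$ steps the ellipsoid has volume less than $1$. It contains every point of the box at which all answers are at most $g-S$. If all answers were at most $g-2S$ at some point of the box, then it would contain a unit cube. So the maximum of the answers exceeds $g-2S$ throughout the box. By the minimax theorem the required combination exists, and a linear program of size $L^{O(1)}$ finds it.
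\end{proof}

\begin{lemma}\label{lem:cutplayer}
Let $M$ be a stored weighted graph on a set $Y$ of $m$ vertices, $2\le m\le n$, with degrees at most $R=250L$. We can efficiently find one of the following.
\begin{itemize}
\item[(a)] A partition $(P,Q)$ of $Y$ with $|P|,|Q|\ge m/10$ and $\partial_M(P)\le m/1000$.
\item[(b)] A set $Y_0\subseteq Y$ with $|Y_0|\ge0.9m$ and $\min\{|Y_0\cap A|,|Y_0\setminus A|\}\le O(L)\,\partial_M(A)$ for all $A$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\beta=1/1000$ and start with $Y_0=Y$. While $|Y_0|>0.9m$, search for a nonempty $S\subseteq Y_0$ with $|S|\le|Y_0|/2$ and $\partial_{M[Y_0]}(S)\le\beta|S|$, and remove it from $Y_0$. If $|Y_0|$ drops to at most $0.9m$, then $P=Y\setminus Y_0$ and $Q=Y_0$ satisfy (a).

The search works as follows. Let $\Lap$ be the Laplacian of $M[Y_0]$. For every $u\in Y_0$, compute exactly the vector
\[
x=(I-\Lap/(2R))^{L^4}(\one_u-\one/|Y_0|),
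\]
and try the smaller side of each threshold cut of $x$. By the sweep form of Cheeger's inequality \cite{Mohar}, the search succeeds if some such $x\ne0$ has Rayleigh quotient at most $\beta^2/(2R)$.

Suppose that the second smallest eigenvalue of $\Lap$ is at most $\kappa=\beta^2/(8R)$. For some $u$, the starting vector has a component of length at least $m^{-1/2}$ along a corresponding eigenvector. Relative to this component, those with eigenvalue above $2\kappa$ shrink by a factor $(1-\kappa/(2R))^{L^4}=e^{-\Omega(L^2)}$. The Rayleigh quotient of $x$ is then at most $4\kappa$, so the search succeeds. Hence, if it fails, the eigenvalue exceeds $\kappa$. In that case every $S\subseteq Y_0$ with $|S|\le|Y_0|/2$ has $\partial_{M[Y_0]}(S)\ge\kappa|S|/2$, which gives (b).
\end{proof}

\section{Finding a Balanced Separator in Small Space}\label{sec:sep}
This section proves the following theorem.

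\begin{theorem}\label{thm:sep}
Let $W_0\subseteq V(G)$ be stored and let $X$ be the vertex set of a component of $G-W_0$. We can efficiently find a set $Z\subseteq X$ of size $O(kL^3)$ such that every component of $G[X\setminus Z]$ has at most $|X|/2$ vertices.
\end{theorem}

We first define the objects that the algorithm works with. We then compute flows from separators (Section~\ref{sec:solve}), compute better separators from flows (Section~\ref{sec:improve}), and show how to begin (Section~\ref{sec:construct}). Section~\ref{sec:resources} explains how the sets that are not stored are accessed, and bounds the time and space.

\subsection{Splitters and Networks}
A \emph{quotient} of $G[X]$ is a graph $H$ obtained by choosing disjoint subsets of $X$, called \emph{groups}, and identifying each group into one vertex. Each vertex of $H$ thus \emph{represents} a set of vertices of $X$. We fix $\alpha=c_0L^3$, where the integer constant $c_0$ is determined in the proof of Lemma~\ref{lem:linked}.

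\begin{definition}
A \emph{splitter} of $H$ with \emph{defect} $\rho$ is a stored set $Z\subseteq V(H)$ of size $O(N)$, partitioned into $q$ possibly empty \emph{classes} $Z_1,\ldots,Z_q$, such that
\begin{itemize}
\item each component of $H-Z$ represents at most $|X|/L$ vertices of $X$, and
\item each class is $(\alpha,\rho)$-linked in $H$.
\end{itemize}
Here $\rho$ is an integer with $0\le\rho=O(N)$. The splitter is \emph{full} if it contains all the groups.
\end{definition}

Our flow problem is a form of the minimum vertex cut problem in which many cuts are sought at once.

\begin{definition}
A \emph{network} is a graph $\Gamma$ with a stored set $T$ of \emph{terminals}, such that the \emph{inner graph} $\Gamma-T$ is a quotient of some $G[X]$. It is \emph{plain} if $\Gamma-T=G[X]$. Each terminal $t$ has an interval $[a_t,b_t]$ with integer ends.

A \emph{threshold} is one of the numbers $\frac12,\frac32,\ldots,D-\frac12$. At a threshold $\theta$, the terminal $t$ is \emph{low} if $b_t<\theta$ and \emph{high} if $a_t>\theta$. A \emph{cover} is a list of \emph{segments} $(v,I)$, where $v\in V(\Gamma)$ and $I$ is an interval with integer ends, that has the following property. For every threshold $\theta$, every path from a low to a high terminal with no terminal in its interior contains a vertex $v$ that has a segment $(v,I)$ with $\theta\in I$. The \emph{cost} of the cover is the total length of its intervals.
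\end{definition}

Giving each terminal the segment $[0,D]$ yields a cover of cost $|T|D$. A cover may be too long to store, so our procedures \emph{print} it, one segment at a time, and return only its cost. They also return a dual object, which records the ends of the flow paths.

\begin{definition}
Let $\ast$ be an extra symbol with $a_\ast=0$ and $b_\ast=D$. A \emph{certificate} is a weighted directed graph $M$ on $T\cup\{\ast\}$ with $d_M(t)\le2$ for all $t\in T$. Degrees count both entering and leaving arcs. Loops are allowed at terminals and count twice. The \emph{profit} of $M$ is
\[
\pi(M)=\sum_{u,v}M(u,v)\,(a_v-b_u).
\]
In $\partial_M(A)$ we ignore directions and omit all arcs incident with $\ast$.
\end{definition}

Let $h$ range from $0$ to $h^*=\lfloor\log_Ln\rfloor+1$, and put
\[
\lambda_h=(1+\epsilon)^{3h}\le2,\qquad E_h=(7L)^hn^3\le n^6 .
\]
We construct a procedure $\Solve_h$ for plain networks with $|X|<L^h$. It prints a cover and returns a certificate $M$ with $O(|T|L^4)$ arcs, whose weights are multiples of $D^{-2}$, such that
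\begin{align}
\cost&\le\lambda_h\,\pi(M)+E_h,\label{eq:cost}\\
\partial_M(A)&\le\lambda_h\bigl(2|C\setminus T|+d_M(C\cap T)\bigr)+E_h/D\quad\text{for every separation $(A,C,B)$ of $\Gamma$.}\label{eq:sound}
\end{align}
Every network that arises has $|T|=O(NL)$ and $|T|\le n^2$, and its interval ends have absolute value at most $n^3D$. We use these bounds freely and verify them in Section~\ref{sec:resources}.

\begin{lemma}\label{lem:base}
There is an efficient procedure $\Solve_0$.
\end{lemma}
\begin{proof}
Here all vertices are terminals. Form a bipartite graph on two copies of $T$, with an edge $(u,v)$ of weight $a_v-b_u$ whenever $u$ and $v$ are adjacent and this number is positive. The Hungarian method \cite[Section 17.2]{Schrijver} finds a maximum weight matching $M$, together with nonnegative integers $y_u,y'_v$ of total $\pi(M)$ such that $y_u+y'_v\ge a_v-b_u$ on all edges. It stores only $O(|T|)$ numbers if edge weights are recomputed.

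The segments $(u,[b_u,b_u+y_u])$ and $(v,[a_v-y'_v,a_v])$ form a cover of cost $\pi(M)$. If an arc of $M$ has exactly one end in $A$, then its other end lies in $C$. This gives \eqref{eq:sound}.
\end{proof}

From now on let $h\ge1$, assume that $\Solve_{h-1}$ has been constructed, and let $|X|<L^h$. A computation is \emph{$h$-efficient} if it is efficient apart from $L^{O(1)}$ calls to $\Solve_{h-1}$.

\subsection{Solving a Network using a Splitter}\label{sec:solve}

\begin{lemma}\label{lem:step}
Let $\Gamma$ be a network whose inner graph $H$ is a quotient of $G[X]$. Given a full splitter $Z$ of $H$ with defect $\rho$, we can $h$-efficiently produce a cover and a certificate as required of $\Solve_h$, except that $\rho L^{-8}$ is added to the right side of \eqref{eq:sound}.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_{h-1}$, $E=E_{h-1}$, $Y=Z\cup T$ and $\delta=L^{-10}$. Order the components of $H-Z$ by their smallest vertices. Pack them greedily into consecutive \emph{batches} $X_i$ of at most $|X|/L$ vertices each. There are at most $2L$ batches. If there is no component, use one empty batch. Since $Z$ is full, $\Gamma[X_i\cup Y]$ with terminal set $Y$ is a plain network, and $|X_i|<L^{h-1}$.

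\medskip\noindent\emph{Queries.}
A \emph{query} consists of integers $x_z$ for $z\in Z$ and $r_y\ge0$ for $y\in Y$. It gives $z\in Z$ the interval $[x_z-r_z,x_z+r_z]$ and gives $t\in T$ the interval $[a_t-r_t,b_t+r_t]$. We call $\Solve_{h-1}$ on each of the networks $\Gamma[X_i\cup Y]$ with these intervals.

To the resulting covers add the segments $(z,[x_z-r_z,x_z+r_z])$, $(t,[a_t-r_t,a_t])$ and $(t,[b_t,b_t+r_t])$, whose total length is $2\sum_yr_y$. This gives a cover of $\Gamma$. Indeed, consider a path from a low to a high terminal, with interior in $H$, that no added segment covers at $\theta$. With the new intervals, each of its vertices in $Y$ is low or high, the first is low, and the last is high. So two consecutive ones are low and high. The subpath between them lies in some $\Gamma[X_i\cup Y]$ and is covered there.

Let $F$ be the sum of the returned certificates, so that $d_F(y)\le4L$. Let $e_F(z)$ be the weight entering $z$ minus the weight leaving $z$. Let $\pi_0(F)$ be the profit of $F$ when $T$ has its original intervals and $a_z=b_z=0$ for $z\in Z$. The profit of $F$ with the intervals of the query is $\pi_0(F)+\sum_zx_ze_F(z)-\sum_yr_yd_F(y)$. Hence, if the cover of the query costs more than $\gamma$, then \eqref{eq:cost} for the calls gives
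\begin{equation}\label{eq:query}
\pi_0(F)+\sum_zx_ze_F(z)-\sum_yr_y\bigl(d_F(y)-2\bigr)\ \ge\ g:=\gamma/\lambda-2LE .
\end{equation}
Summing \eqref{eq:sound} over the calls gives, for every separation of $\Gamma$,
\begin{equation}\label{eq:soundF}
\partial_F(A)\le\lambda\bigl(2|C\setminus Y|+d_F(C\cap Y)\bigr)+2LE/D .
\end{equation}

We now describe a test for an integer $0<\gamma<|T|D$. It stops as soon as it meets a query whose cover costs at most $\gamma$. We assume that this never happens, and construct a certificate whose profit is close to $\gamma/\lambda$.

\medskip\noindent\emph{Making the flow nearly feasible.}
Let $f_1,f_2,\ldots$ be the following affine functions of $F$: the constant $0$, the functions $\pm e_F(z)$ for $z\in Z$, and the functions $d_F(y)-2$ for $y\in Y$. Their values lie in $[-4L,4L]$. Write $e_F(Z_j)=\sum_{z\in Z_j}e_F(z)$ and define
\[
\hat\pi(F)=\pi_0(F)+\min_{\mu\in[0,D]^q}\sum_j\mu_je_F(Z_j)=\pi_0(F)+D\sum_j\min\{0,e_F(Z_j)\}.
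\]
This function is concave and positively homogeneous.

Put $\Lambda=\gamma/\delta$, and let $p$ be a probability distribution on the functions $f_i$. We can write
\[
-\Lambda\sum_ip_if_i(F)=\sum_z\xi_ze_F(z)-\sum_yr_y\bigl(d_F(y)-2\bigr)
\]
with $|\xi_z|\le\Lambda$ and $0\le r_y\le\Lambda$. Replace $\xi_z$ and $r_y$ by integers within distance $1$, keeping $r_y\ge0$. This changes the right side by at most $n^3$.

For an integer vector $\mu$, ask the query with these $r_y$ and with $x_z=\mu_j+\xi_z$ for $z\in Z_j$. For the answer $F$, the left side of \eqref{eq:query} is an affine function of $\mu$ whose gradient has $\ell_1$ norm at most $n^3$. Lemma~\ref{lem:ellipsoid} therefore gives a convex combination $F_p$ of answers with
\begin{equation}\label{eq:oracle}
\hat\pi(F_p)-\Lambda\sum_ip_if_i(F_p)\ge g-3n^3 .
\end{equation}

Choose distributions $p^1,\ldots,p^R$ by the exponential weights rule \cite{AHK}, with gain $f_i(F_{p^s})$ for $f_i$ in round $s$. We need these distributions only to the precision required for $\xi$ and $r$. Let $\bar F$ be the average of the $F_{p^s}$, and let $\nu=\max_if_i(\bar F)\ge0$. For $\eta=\epsilon\delta/4$ and $R=O(L^3/\eta^2)$, the standard regret bound states that
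\[
\frac1R\sum_s\sum_ip^s_if_i(F_{p^s})\ge\nu-\eta .
\]
Averaging \eqref{eq:oracle}, and using concavity and $\lambda\le2$, we get
\[
\hat\pi(\bar F)\ge g-3n^3-\frac{\epsilon\gamma}4+\frac{\gamma\nu}\delta\ge g'+\frac{\gamma\nu}\delta,\qquad\text{where } g'=\frac{\gamma}{\lambda(1+\epsilon)}-3LE\le\gamma .
\]
So $F^*=\bar F/(1+\nu/\delta)$ satisfies
\[
\hat\pi(F^*)\ge g',\qquad|e_{F^*}(z)|\le\delta\quad(z\in Z),\qquad d_{F^*}(y)\le2\quad(y\in Y).
\]
It is a nonnegative combination of answers with total coefficient at most $1$, so it satisfies \eqref{eq:soundF}. Since $d_{F^*}(z)\le2$ on $Z$, this gives
\begin{equation}\label{eq:soundstar}
\partial_{F^*}(A)\le\lambda\bigl(2|C\setminus T|+d_{F^*}(C\cap T)\bigr)+2LE/D .
\end{equation}

\medskip\noindent\emph{Removing the splitter.}
Add a new vertex $o_j$, with interval $[0,0]$, for each class $Z_j$. Join each $z\in Z_j$ to $o_j$ by an arc of weight $|e_{F^*}(z)|$, directed so that $z$ has equal entering and leaving weight. Balance $o_j$ in the same way by an arc to or from $\ast$. An arc $(o_j,\ast)$ has profit $0$ per unit of weight, and an arc $(\ast,o_j)$ has profit $-D$. The profit, with the intervals used for $\pi_0$, thus becomes $\hat\pi(F^*)$.

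Decompose this graph into cycles that avoid $T\cup\{\ast\}$ and walks that meet $T\cup\{\ast\}$ exactly in their two ends. Discard the cycles and the walks from $\ast$ to $\ast$. Replace each remaining walk by an arc between its ends. The result $M_1$ has $\pi(M_1)\ge g'$ and $d_{M_1}(t)=d_{F^*}(t)$ for all $t\in T$.

Given a separation of $\Gamma$, put $o_j$ in $A$ if most of $Z_j$ lies in $A$. An arc counted in $\partial_{M_1}(A)$ comes from a walk that avoids $\ast$ and has an arc with exactly one end in $A$. The separation restricts to one of $H$, where the classes are linked. Hence
\begin{equation}\label{eq:soundone}
\partial_{M_1}(A)\le\partial_{F^*}(A)+\delta q\bigl(\alpha|C\setminus T|+\rho\bigr)\le\partial_{F^*}(A)+\epsilon|C\setminus T|+\rho L^{-8}.
\end{equation}

\medskip\noindent\emph{Reducing the number of arcs.}
Divide the arcs $(u,v)$ of $M_1$ between terminals into $M^+$, where $a_v\ge b_u$, and $M^-$, where $a_v<b_u$. View each of these as an undirected bipartite graph between tail copies and head copies of the terminals. Place the tail copy of $u$ at the point $b_u$ and the head copy of $v$ at the point $a_v$. In each graph, the absolute value of the profit is then an integral of cut weights. Each degree $d(t)$ is a sum of two cut weights, and each $\partial(A)$ is a cut weight.

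Apply Lemma~\ref{lem:sparse} to both graphs, and divide the sparsifier of $M^-$ by $1+\epsilon$. Neither profit decreases. Restore the arcs incident with $\ast$, of which there are at most $2|T|$, and divide everything by $1+\epsilon$. The result $M_2$ satisfies
\[
\partial_{M_2}(A)\le\partial_{M_1}(A),\qquad\frac{d_{M_1}(t)}{(1+\epsilon)^2}\le d_{M_2}(t)\le d_{M_1}(t),\qquad\pi(M_2)\ge\frac{g'}{1+\epsilon}.
\]
Obtain $M$ by rounding all weights down to multiples of $D^{-2}$. This changes the profit by at most $1$ and the sum of the degrees by at most $1/D$. With \eqref{eq:soundstar} and \eqref{eq:soundone}, and since $(\lambda+\epsilon)(1+\epsilon)^2\le\lambda_h$, we obtain \eqref{eq:sound} with the extra term $\rho L^{-8}$. We also have
\begin{equation}\label{eq:profit}
\pi(M)\ge\gamma/\lambda_h-3LE-1 .
\end{equation}

\medskip\noindent\emph{Choosing $\gamma$.}
The empty certificate satisfies \eqref{eq:profit} for $\gamma=0$, and there is a cover of cost $|T|D$. Binary search with the test above gives an integer $\gamma$, a certificate satisfying \eqref{eq:profit}, and a cover of cost at most $\gamma+1$. The cost is at most $\lambda_h\pi(M)+6LE+3$, which proves \eqref{eq:cost}. Printing is switched off during the search, and the query that gave the cover is repeated at the end with printing switched on.

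In all we ask $L^{O(1)}$ queries, and we store their answers. Every graph formed from them has $kL^{O(1)}$ arcs. Its weights have a common denominator and $L^{O(1)}$ bits, because the answers have weights that are multiples of $D^{-2}$ and we combine $L^{O(1)}$ of them. So the computation is $h$-efficient.
\end{proof}

A special case is an approximate version of Menger's theorem.

\begin{lemma}\label{lem:menger}
Let $H$ be a quotient of $G[X]$, given with a full splitter of defect $\rho$, and put $\zeta=(\rho+1)L^{-8}$. Given disjoint sets $P,Q\subseteq V(H)$ of size $O(N)$, we can $h$-efficiently find and store a set $C\subseteq V(H)$ and a weighted bipartite graph $M$ between $P$ and $Q$ such that
\begin{itemize}
\item $C$ meets every path from $P$ to $Q$,
\item $M$ has degrees at most $1$ and $\|M\|\ge|C|/8$, and
\item $\partial_M(A')\le2|C'|+\zeta$ for every separation $(A',C',B')$ of $H$.
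\end{itemize}
\end{lemma}
\begin{proof}
Attach a new pendant terminal to each vertex of $P\cup Q$. Give it the interval $[0,0]$ for $P$ and $[D,D]$ for $Q$, and apply Lemma~\ref{lem:step}. In the certificate, only arcs from the terminals of $P$ to those of $Q$ have positive profit. Let $\omega$ be their total weight. By \eqref{eq:cost}, the cover costs at most $2D\omega+E_h$.

Halve the range of thresholds $L^2$ times, each time printing the cover again and keeping the half with fewer incidences between segments and thresholds. This finds a threshold that lies in at most $2\omega+1/2$ segments. Let $C$ consist of the vertices of these segments, with each terminal replaced by its neighbour. Then $C$ meets every path from $P$ to $Q$, and $\omega\ge|C|/4$.

Let $M$ consist of the arcs just considered, moved to $P$ and $Q$, with their weights halved. Extend a separation of $H$ by putting the terminals attached to $A'$ in $A'$ and all other terminals in $B'$. The last property now follows from Lemma~\ref{lem:step}, since $\lambda_h\le2$ and $E_h/D\le L^{-8}$.
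\end{proof}

\subsection{Improving a Splitter}\label{sec:improve}
Let $H$ be a quotient of $G[X]$, let $K\subseteq X$, and let $\tau\ge|K|/2$. Call $Y\subseteq V(H)$ \emph{balanced} if each component of $H-Y$ represents at most $\tau$ vertices of $K$. We use the following \emph{exchange rule}.
\begin{quote}
If $Y$ is balanced and $C$ meets every path from $P$ to $Q$, then at least one of $(Y\setminus P)\cup C$ and $(Y\setminus Q)\cup C$ is balanced.
\end{quote}
To see this, note that at most one component of $H-C$ represents more than $\tau$ vertices of $K$. It misses $P$ or $Q$, say $P$. Any component of $H-((Y\setminus P)\cup C)$ inside it avoids $Y$, and so lies in a component of $H-Y$. Balance can be tested with Reingold's algorithm.

\begin{lemma}\label{lem:linked}
Given a full splitter of $H$ with defect $\rho$ and a balanced set of size $O(N)$, we can $h$-efficiently find a balanced set that is $(\alpha,\lfloor\rho/L^3\rfloor)$-linked in $H$.
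\end{lemma}
\begin{proof}
We describe an \emph{attempt}, which starts from a balanced set $Y$ of size $m$. It either succeeds or ends with a balanced set of size at most $0.95m$, from which the next attempt starts. A set of size at most $1$ is already linked, so $O(L)$ attempts suffice. The given splitter is used in every application of Lemma~\ref{lem:menger}.

\medskip\noindent\emph{Stage 1: linking most of $Y$.}
Start with the graph $M$ on $Y$ that has no edges, and repeat the following round. Apply Lemma~\ref{lem:cutplayer} to $M$. In case (b), go to Stage 2 with the set $Y_0$. In case (a), apply Lemma~\ref{lem:menger} to $P$ and $Q$, obtaining $C$ and $M'$. If $|C|\le m/20$, the exchange rule gives a balanced set of size at most $0.95m$ and the attempt ends. Otherwise $\|M'\|\ge m/160$, and we add $M'$ to $M$.

We claim that at most $250L$ graphs are added, so that the degree condition of Lemma~\ref{lem:cutplayer} always holds. Let $M_1,\ldots,M_s$ be the graphs added so far. Let $J_i$ be the identity matrix minus half the Laplacian of $M_i$, and let $\Pi=J_s\cdots J_1$. These matrices are doubly stochastic. Let $p_u$ be row $u$ of $\Pi$. The sum of the entropies of the rows, in nats, is initially $0$ and never exceeds $m\ln m\le mL$.

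Adding $M'$ replaces $p_u$ by $(1-d_{M'}(u))p_u+\sum_vM'(uv)(p_u+p_v)/2$. By concavity of entropy and Pinsker's inequality, the sum of the entropies grows by at least $\sum_{uv}M'(uv)\Delta_{uv}^2$. Here the sum is over edges, and $\Delta_{uv}$ is the total variation distance between $p_u$ and $p_v$. For $u\in P$ and $v\in Q$,
\[
\Delta_{uv}^2\ge2\Delta_{uv}-1\ge1-2p_u(Q)-2p_v(P).
\]
Since the $J_i$ do not increase $\ell_1$ norms,
\[
\sum_{u\in P}p_u(Q)+\sum_{v\in Q}p_v(P)=\|\Pi\one_P-\one_P\|_1\le\sum_i\|J_i\one_P-\one_P\|_1=\partial_M(P).
\]
As $M'$ has degrees at most $1$, the growth is at least $\|M'\|-2\partial_M(P)\ge m/250$. This proves the claim.

If Stage 2 is reached, Lemmas~\ref{lem:cutplayer} and~\ref{lem:menger} show that every separation $(A,C,B)$ of $H$ satisfies
\begin{equation}\label{eq:core}
\min\{|Y_0\cap A|,|Y_0\setminus A|\}\le O(L^2)\,(|C|+\zeta).
\end{equation}

\medskip\noindent\emph{Stage 2: attaching or replacing the rest.}
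Put $Y_1=\emptyset$ and $P=Y\setminus Y_0$. We maintain that $Y_0$, $Y_1$ and $P$ are disjoint, that their union is balanced, and that $|Y_1|+|P|\le m/10$. While $P\ne\emptyset$, apply Lemma~\ref{lem:menger} to $P$ and $Y_0$, obtaining $C$ and $M'$.
\begin{itemize}
\item Suppose $|C|\ge|P|/2$. Then $\|M'\|\ge|P|/16$, so at least $|P|/32$ vertices of $P$ have degree at least $1/32$ in $M'$. Move them to $Y_1$.
\item Suppose $|C|<|P|/2$. If $Y_0\cup Y_1\cup C$ is balanced, replace $P$ by $C\setminus(Y_0\cup Y_1)$. If not, then $Y_1\cup P\cup C$ is balanced by the exchange rule. This set has size at most $0.15m$, and the attempt ends.
\end{itemize}
The size of $P$ drops by a constant factor each time, so there are $O(L)$ iterations. If $P$ becomes empty, we output $Y_0\cup Y_1$.

Let $\bar M$ be the sum of the graphs $M'$ of this stage. In $\bar M$, every vertex of $Y_1$ is joined to $Y_0$ with weight at least $1/32$, and every vertex of $Y_0$ has degree $O(L)$. Given a separation $(A,C,B)$, let $A'$ be whichever of $A$ and its complement contains fewer vertices of $Y_0$. Then
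\[
|Y_1\cap A'|/32\le\partial_{\bar M}(A)+O(L)\,|Y_0\cap A'|,\qquad\partial_{\bar M}(A)\le O(L)\,(|C|+\zeta).
\]
With \eqref{eq:core} this gives $|(Y_0\cup Y_1)\cap A'|\le c_0L^3(|C|+\zeta)$ for an absolute integer constant $c_0$. This is the constant in the definition of $\alpha$. The choice is not circular, because $\alpha$ has entered only through the inequality $\delta q\alpha\le\epsilon$ in \eqref{eq:soundone}, which holds for any constant $c_0$ when $n$ is large. Finally, cardinalities are integers, and $\lfloor c_0L^3\zeta\rfloor\le\lfloor\rho/L^3\rfloor$.
\end{proof}

\begin{lemma}\label{lem:improve}
Suppose that $H$ has treewidth less than $2k$. Given a full splitter $Z$ of $H$ with defect $\rho$, we can $h$-efficiently find a splitter $Z'$ of $H$, not necessarily full, with defect $\lfloor\rho/L^3\rfloor$ and size $O(N/L)$.
\end{lemma}
\begin{proof}
Start with $Z'=\emptyset$. Suppose that a component of $H-Z'$ represents a set $K$ with $|K|>|X|/L$. Put $\tau=\max\{|K|/2,|X|/L\}$. Then $Z$ is balanced for $K$ and $\tau$, so Lemma~\ref{lem:linked} applies. Add the new vertices of its output to $Z'$ as a new class, and repeat.

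Any later set $K'$ is either disjoint from $K$ or a subset of $K$ of at most half its size. So the sets $K$ whose sizes lie in one range $(|X|/2^{j+1},|X|/2^j]$ are disjoint, and there are at most $L$ of them. At most $\log_2L+1$ ranges occur, so there are at most $q$ classes. By Lemma~\ref{lem:size}, $|Z'|\le q(8\alpha k+4\rho/L^3)=O(N/L)$.
\end{proof}

\subsection{Constructing a Splitter}\label{sec:construct}
We still need a first splitter. We obtain it by merging the vertices of a large separator $U$ into $O(N)$ groups, each lying in its own connected subgraph of $G$. Cutting up a spanning tree is not enough for this, since the tree may be a star. The next lemma repairs the tree.

\begin{lemma}\label{lem:group}
Let $U\subseteq V(G)$ be given by a membership test, and let $s\ge1$ be an integer with $|U|\le sN$. We can efficiently find a set $S$ of at most $2N$ vertices, and a partition of $V(G)$ into at most $4N$ \emph{parts} and any number of \emph{leftovers}, with these properties.
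\begin{itemize}
\item Each part and each leftover is connected in $G$ and contains at most $3s$ vertices of $U\setminus S$.
\item Leftovers avoid $S$, and every edge that leaves a leftover ends in $S$.
\item The partition has a description of $O(NL)$ bits. From $G$ and this description alone, one can find in $O(L)$ space the smallest vertex of the part or leftover that contains a given vertex.
\end{itemize}
\end{lemma}
\begin{proof}
Order the edges of $G$ lexicographically. We store a set of \emph{hubs}, initially empty, each with a \emph{limit} in this order. Let $G'$ be obtained from $G$ by deleting, at every hub, the incident edges that come after its limit. Let $\Phi$ be the minimum spanning forest of $G'$. An edge of $G'$ lies in $\Phi$ exactly when its ends are not connected by earlier edges of $G'$. So membership in $\Phi$ can be decided in logspace. Moreover, an edge of $\Phi$ stays in $\Phi$ when other edges are deleted from $G'$.

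The \emph{branches} at a vertex $v$ are the components that remain when $v$ is removed from its tree in $\Phi$. A branch is \emph{light} if it contains no hub and fewer than $s$ vertices of $U$. Suppose that the light branches at some vertex $v$ together contain at least $3s$ vertices of $U$. Order them by the edges that join them to $v$, and take the shortest prefix that contains at least $2s$ vertices of $U$. Make $v$ a hub if it is not one already, and set its limit to the edge of the last branch in the prefix. The prefix contains fewer than $3s$ vertices of $U$, so this deletes at least one edge of $G'$. We repeat this operation for as long as possible, which is at most $n^2$ times.

We show that there are never more than $N$ hubs. After an operation at $v$, say that $v$ \emph{owns} the branches of the prefix and gives up any that it owned before. An owned branch is regarded as a fixed vertex set, and it is \emph{forfeited} if one of its vertices later becomes a hub. As long as $u$ owns $B$, the forest edges that span $B\cup\{u\}$ are not deleted, and so they stay in $\Phi$. Consider an operation at $v\ne u$. If $v\in B$, then $B$ is forfeited. Otherwise, any branch at $v$ that meets $B$ contains the hub $u$ and is not light. Hence the owned branches are always pairwise disjoint.

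Each hub received at least $2s$ vertices of $U$ in its last operation. Each hub caused at most one forfeit, namely when it first became a hub, and that branch had fewer than $s$ vertices of $U$. So the owned branches contain at least $s$ vertices of $U$ per hub. There are therefore at most $|U|/s\le N$ hubs.

When no operation applies, let $S$ be the set of hubs, and root each tree of $\Phi$. Repeatedly add to $S$ a deepest vertex whose subtree in $\Phi-S$ contains at least $s$ vertices of $U$. Each addition uses up $s$ vertices of $U$, so there are at most $N$ additions. Afterwards each component of $\Phi-S$ contains fewer than $s$ vertices of $U$. Classify these components by their number of neighbours in $S$, counted in $\Phi$.
\begin{itemize}
\item Each $v\in S$ forms a part together with the components whose only neighbour is $v$. These are light branches at $v$, so together they contain fewer than $3s$ vertices of $U$.
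\item Each component with at least two neighbours is a part. Since $\Phi$ is a forest, there are at most $|S|$ such components.
\item Each component with no neighbour is a leftover. It is a component of $G'$ without a hub, so every edge of $G$ that leaves it ends in a hub.
\end{itemize}
The description consists of $S$, the hubs and their limits.
\end{proof}

\begin{algorithm}[h]
\SetAlgoNoLine
\DontPrintSemicolon
\KwIn{A set $X$ with $|X|<L^h$}
\KwOut{A splitter of $G[X]$ with defect $0$}
$U:=X$\;
\While{$|U|>N$}{
Apply Lemma~\ref{lem:group} to $U$ with $s=\lceil|U|/N\rceil$\;
For each $P$ that is a part, or a leftover with more than $|X|/L$ vertices of $X$, make $(P\cap U)\setminus S$ a group if it is nonempty\;
Let $H$ be the resulting quotient of $G[X]$, and let $Z$ consist of the groups and $S\cap X$\;
Apply Lemma~\ref{lem:improve} to $Z$, taken as one class with defect $|Z|$, obtaining $Z'$\;
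$U:=$ the set of vertices represented by $Z'$\;
}
Store $Z:=U$, taken as one class with defect $\rho:=|U|$\;
\While{$\rho>0$}{
Replace $Z$ using Lemma~\ref{lem:improve} in $G[X]$, and set $\rho:=\lfloor\rho/L^3\rfloor$\;
}
Output $Z$\;
\caption{$\Split_h(X)$}\label{algo:split}
\end{algorithm}

\begin{lemma}\label{lem:split}
Algorithm~\ref{algo:split} is $h$-efficient and outputs a splitter of $G[X]$ with defect $0$.
\end{lemma}
\begin{proof}
The invariant of the first loop is that each component of $G[X\setminus U]$ has at most $|X|/L$ vertices. It holds at the start. Consider one iteration.

We first check that $Z$ is a full splitter of $H$. It has at most $6N+L$ vertices and contains all the groups. A component of $H-Z$ that avoids $U$ is small enough by the invariant. A component that meets $U$ meets a leftover with at most $|X|/L$ vertices of $X$. Since it avoids $S$, it lies inside that leftover.

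Next we check that $H$ has treewidth less than $2k$. Take a tree decomposition of $G$ with bags of size at most $k$. Replace each occurrence of a vertex $v$ by at most two vertices of $H$. These are $v$ itself, if it lies in $X$ and in no group, and the group formed from the part or leftover that contains $v$, if there is one. Every edge of $H$ now lies in a bag. The bags containing a group are those that met its part or leftover, and they form a subtree because that set is connected in $G$.

So Lemma~\ref{lem:improve} applies. Each component of $G[X\setminus U]$, for the new $U$, lies in the set represented by one component of $H-Z'$. This preserves the invariant. Each vertex of $Z'$ represents at most $3s\le6|U|/N$ vertices, and $|Z'|=O(N/L)$. Hence $|U|$ at least halves, and the first loop has at most $L$ iterations.

In the second loop there are no groups, so every splitter is full. The defect reaches $0$ within $L$ iterations.
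\end{proof}

We can now define $\Solve_h$. On a plain network with inner graph $G[X]$, it runs $\Split_h(X)$ and then applies Lemma~\ref{lem:step} with $\rho=0$. It is $h$-efficient and satisfies \eqref{eq:cost} and \eqref{eq:sound}.

\subsection{Bounding the Time and Space}\label{sec:resources}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Run $\Split_{h^*}(X)$. The output is balanced for $K=X$ and $\tau=|X|/2$. Apply Lemma~\ref{lem:linked} to it. This gives a balanced $(\alpha,0)$-linked set, which has size $O(kL^3)$ by Lemma~\ref{lem:size}. It remains to bound the resources.

\medskip\noindent\emph{Sizes of the networks.}
Every network either comes from Lemma~\ref{lem:menger} or is obtained from such a network by at most $h^*\le L$ successive queries. Each query adds one splitter to the terminals. So there are $O(NL)$ terminals, and also at most $(L+1)n\le n^2$. In Lemma~\ref{lem:step} we have $\Lambda\le n^2DL^{10}$, and a query increases the largest absolute value of an interval end by at most $D+2\Lambda+2$. So all ends have absolute value at most $n^3D$.

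\medskip\noindent\emph{Membership tests.}
We must avoid tests that are nested to the depth of the recursion, since each nested use of Reingold's algorithm multiplies the time by a polynomial. Call a subset of $V(G)$ \emph{basic} if it is a stored set, or a part or leftover of a stored description from Lemma~\ref{lem:group}. Call it \emph{simple} if it is given by a stored Boolean formula over basic sets. Membership in a simple set can be tested efficiently. The test uses only $G$ and stored data. In particular, it does not involve the sets $U$ from which the descriptions were computed.

In Algorithm~\ref{algo:split}, the set $U$ always has the form $X\cap W$ with $W$ simple. Initially $W=V(G)$. In each iteration we remove $S$ from $W$, intersect with a union of $O(N)$ basic sets, and add a stored set. So the formula has $O(NL)$ terms at all times. In the same way, each group, and the set represented by each splitter, is the intersection of $X$ with a simple set.

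Let $X^0=X,X^1,X^2,\ldots$ be the sets of the active calls, where $X^i$ is a batch for the current splitter of the call on $X^{i-1}$. Let this splitter represent $X^{i-1}\cap W_i$, with $W_i$ simple, and put $G_i=G-(W_0\cup\cdots\cup W_i)$. By induction, $X^i$ is a union of components of $G_i$. A vertex lies in $X^i$ exactly when it lies in $X^{i-1}\setminus W_i$ and the smallest vertex of its component in $G_i$ belongs to the stored range that specifies the batch. Membership in $X^i$ is therefore a conjunction of $i+1$ conditions. Each condition is a component computation in $G$ with a simple set deleted.

Membership in groups, adjacency in quotients and networks, and membership in the sets $K$ of Lemma~\ref{lem:improve} are obtained from these tests by a constant number of further logspace computations. So all tests are efficient, with bounds that do not depend on the depth of the recursion.

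\medskip\noindent\emph{Totals.}
There is a constant $c_1$ such that each call to $\Solve_h$, and also the computation at the top, makes at most $L^{c_1}$ recursive calls. This constant does not depend on $h$, since the accuracy parameters are fixed and each certificate is sparsified and rounded before it is returned. The total number of calls is $O(L^{c_1h^*})=O((nL)^{c_1})$. Each call does polynomial work of its own and stores $kL^{O(1)}$ bits, and at most $h^*+1$ calls are active at once. Printed segments are passed directly to the application of Lemma~\ref{lem:menger} that counts them. So the whole computation is efficient.
\end{proof}

\section{Deciding Reachability without a Given Tree Decomposition}\label{sec:reach}
We first turn separators into a tree decomposition by the usual recursion.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Suppose first that we know some $k$ with $w<k\le2n$. Create a root with an empty bag, and give it a child $(\emptyset,X)$ for each component $X$ of $G$. At a node $(W_0,X)$, find a separator $Z\subseteq X$ by Theorem~\ref{thm:sep}. The bag of this node is $W_0\cup Z$. Its children are the nodes $(W_0\cup Z,X')$, for the components $X'$ of $G[X\setminus Z]$.

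Each vertex lies in the separator of exactly one node, and it appears in exactly the bags of the subtree rooted there. The two ends of an edge stay in the same component until one of them enters a separator, so they share a bag. We thus have a tree decomposition. Its depth is $O(L)$, so its width is $O(kL^4)$. The separators are nonempty and disjoint, so there are at most $n+1$ nodes. A depth first traversal outputs the decomposition efficiently, since it stores only the separators on the current path.

To find $k$, try $k=1,2,4,\ldots$ with the output switched off. Enforce the time and space bounds that hold when $k>w$, and check the size and the balance of each separator. Abandon the trial if a bound or a check fails, or if some step cannot be carried out. A completed trial yields a valid decomposition of width $O(kL^4)$, and every trial with $k>w$ completes. So the first completed trial has $k\le2w$. Repeat it with the output switched on.
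\end{proof}

We now use the theorem of Jain and Tewari.

\begin{theorem}[\cite{JT}]\label{thm:JT}
There is a deterministic algorithm whose input is a directed graph on $n$ vertices, a tree decomposition of width $w'$ of its underlying graph, and two vertices $u$ and $v$. It decides whether $v$ is reachable from $u$ in polynomial time and $O(w'\log n)$ space.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:JT} on $G$ and the decomposition that Theorem~\ref{thm:decomp} gives for the underlying graph of $G$. Whenever it reads a bit of the decomposition, run the algorithm of Theorem~\ref{thm:decomp} from the start and keep only that bit. That algorithm is deterministic, so all the runs agree. The time is a product of two polynomials, and the space is $O(w\log^5n)+w\log^{O(1)}n$.
\end{proof}

\end{document}
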